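\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lemma}[thm]{LEMMA}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill\rule{5pt}{5pt}\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\schlicht}{{\mathcal S}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\Dop}{{\mathbf D}}
\newcommand{\Lop}{{\mathbf L}}
\newcommand{\Pop}{{\mathbf P}}

\begin{document}

\begin{center}
{\Large Nearly holomorphic functions and the\\[3pt]
Hedenmalm--Shimorin inequality for conformal mappings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\noindent{\bf The integral means spectrum.}
Let $\schlicht$ be the family of univalent functions $\varphi$ in the unit
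disk $\D$ with $\varphi(0)=0$ and $\varphi'(0)=1$. We call $\varphi$ {\sl full}
if $\C\setminus\varphi(\D)$ has zero area. Powers of $\varphi'$ are formed
with the branch of $\log\varphi'$ that vanishes at $0$. For $\tau\in\C$, let
$\beta_\varphi(\tau)$ be the infimum of the numbers $\beta>0$ for which
$$\int_{-\pi}^{\pi}\big|[\varphi'(re^{it})]^\tau\big|\,\diff t
=O\big((1-r)^{-\beta}\big)\quad\text{as }\,r\to1^-.$$
The {\sl universal spectrum} is
${\mathrm B}_\schlicht(\tau)=\sup_{\varphi\in\schlicht}\beta_\varphi(\tau)$.
The only pointwise distortion bound we shall need is the classical one
\cite[Theorem 2.4]{Dur},
\begin{equation}
(1-|w|^2)\,\bigg|\frac{\varphi''(w)}{\varphi'(w)}\bigg|\le6,\qquad w\in\D.
\label{eq-koebe}
\end{equation}

\noindent{\bf Weighted Bergman spaces.}
Let $\diff A$ be area measure divided by $\pi$, and put
$$\rho=1-|w|^2,\qquad \diff A_\alpha=(\alpha+1)\,\rho^\alpha\,\diff A,
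\qquad \alpha>-1.$$
The holomorphic functions in $L^2(\D,\diff A_\alpha)$ form the space
$\calH_\alpha$, whose norm is given by
$\|h\|_\alpha^2=\sum_k k!\,|\widehat h(k)|^2/(\alpha+2)_k$; here
$(a)_k=a(a+1)\cdots(a+k-1)$. This formula shows that the polynomials are dense,
and that differentiation is bounded from $\calH_\alpha$ to $\calH_{\alpha+2}$.
As integral means increase with the radius,
$(\varphi')^{\tau/2}\in\calH_{\beta-1}$ implies $\beta_\varphi(\tau)\le\beta$.
\medskip

\noindent{\bf The results of Hedenmalm and Shimorin.}
The paper \cite{HS} is built around its {\sl main inequality}
\cite[Theorem 4.9]{HS}. This bounds an infinite series of squared Bergman norms,
formed from $\varphi$ and an arbitrary function $g$, by a hypergeometric
constant times the squared norm of $g$, plus a remainder term. From the first two
terms of the series, the authors derive \cite[Theorem 6.7]{HS}
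\begin{equation}
\limsup_{\C\ni\tau\to0}\frac{{\mathrm B}_\schlicht(\tau)}{|\tau|^2}
\le\frac{\sqrt{15}-3}{2}=0.43649\ldots,
\label{eq-origin}
\end{equation}
as well as numerical tables, which we do not recompute.

We give short, self-contained proofs of both theorems. Theorem \ref{thm-main}
is the main inequality, with all its terms and for all values of the parameters.
It comes out in a sharper form: there is no remainder, the constant is a
quotient of Gamma values, and equality holds for full mappings. Theorem
\ref{thm-origin} is (\ref{eq-origin}).
\medskip

\noindent{\bf Related work.}
The case $\theta=1$ of the main inequality goes back to Shimorin \cite{Shi}.
The proof in \cite{HS} rests on a norm expansion in the bidisk, which is
developed further in \cite{HSS}; the method is surveyed in \cite{HSo}. The
constant in (\ref{eq-origin}) was lowered to $0.38$ in \cite{HS2}, and we
recover that bound in Section \ref{sec-more}.

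For real exponents, more is now known. Building on the preprints
\cite{OA1,OA2}, Binder, Ivrii, Prause, and Smirnov \cite{BIPS} proved the
bound $t^2/4$ for bounded maps and $-2\le t\le2$; by an identity of Makarov
\cite{Mak}, it holds for ${\mathrm B}_\schlicht(t)$ near $0$. Hedenmalm
\cite{Hed} has applied their method to the asymptotic variance. These
arguments count the critical points of an auxiliary potential, by means of the
index theorem, Sard's theorem, and the area formula. They do not concern the main
inequality, and the theorem of \cite{BIPS} is stated for real $t$. Our aim is a
simple proof, and we claim no new numerical bound for the spectrum.
\medskip

\noindent{\bf The idea of the proof.}
Like \cite{HS}, we apply Prawitz' area theorem at a variable base point $w$
and integrate against $|g(w)|^2$. In \cite{HS}, the integrand is then split into
a holomorphic function on the bidisk and a correction term. Projecting the
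correction and estimating the resulting remainders accounts for much of the work.

We keep Prawitz' theorem in terms of Taylor coefficients and do not split
anything. As a function of $w$, each coefficient is a polynomial in
$\bar w/\rho$ with holomorphic coefficients, and $\bar\partial$ takes it to a
multiple of the preceding one. Integration by parts in one variable then gives
its norm exactly, and Gauss' formula for ${}_2F_1(1)$ adds up the norms. No
bidisk spaces or reproducing kernels are needed.

The tools have a history. Coefficients at a variable base point were studied by
Aharonov \cite{Aha} and, in connection with Prawitz' theorem, by Jin \cite{Jin}.
Section \ref{sec-nearly} is a disk version of the calculus of {\sl nearly
holomorphic functions} from the theory of modular forms, due to Maass and
Shimura; see \cite{Shim} for the decomposition and \cite{NSZ} for the
projection formula. The functions $R_n$ below are brackets of Rankin--Cohen type
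\cite{Coh}. What is offered here is the use of this calculus on Prawitz'
coefficients.

\section{The area theorem at a variable point}

\noindent{\bf Prawitz' inequality.}
We fix $\theta$ with $0<\theta\le1$. The following theorem is from \cite{Pra};
we include the classical proof.

\begin{thm}
Let $\psi\in\schlicht$, and write
$\psi'(\zeta)\,(\zeta/\psi(\zeta))^{1+\theta}=\sum_{m\ge0}q_m\zeta^m$, with
$q_0=1$. Then
$$\sum_{m=0}^{+\infty}\frac{|q_m|^2}{m-\theta}\le0,$$
with equality if and only if $\psi$ is full. If $\theta=1$, then $q_1=0$, and
the term $m=1$ is left out.
\label{thm-prawitz}
\end{thm}

\begin{proof}
Write $(\zeta/\psi)^\theta=\sum_m t_m\zeta^m$. Differentiation gives
$q_m=(1-m/\theta)\,t_m$. For $0<r<1$, Green's formula in polar coordinates,
followed by Parseval's formula, yields
$$\theta\int_{\C\setminus\psi(r\D)}\frac{\diff A(\xi)}{|\xi|^{2+2\theta}}
=\frac1{2\pi}\int_{|\zeta|=r}\frac{\diff\arg\psi}{|\psi|^{2\theta}}
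=\sum_{m}q_m\bar t_m\,r^{2m-2\theta}
=-\theta\sum_{m}\frac{|q_m|^2}{m-\theta}\,r^{2m-2\theta}.$$
Now let $r\to1^-$.
\end{proof}

\noindent{\bf Moving the base point.}
Let $\varphi\in\schlicht$, and let $g$ be holomorphic in $\D$. We define
holomorphic functions $F_0=g,F_1,F_2,\ldots$ in $\D$ by the expansion, for $z$
near $w$,
\begin{equation}
F(z,w):=g(w)\,\frac{\varphi'(z)}{\varphi'(w)}
\bigg(\frac{\varphi'(w)\,(z-w)}{\varphi(z)-\varphi(w)}\bigg)^{1+\theta}
=\sum_{k=0}^{+\infty}F_k(w)\,(z-w)^k.
\label{eq-F}
\end{equation}
Given $w\in\D$, we apply Theorem \ref{thm-prawitz} to
$$\psi(\zeta)=\frac{\varphi(z)-\varphi(w)}{\rho\,\varphi'(w)},\qquad
z=\frac{\zeta+w}{1+\bar w\zeta}.$$
Since $z-w=\rho\zeta/(1+\bar w\zeta)$ and
$\diff z/\diff\zeta=\rho/(1+\bar w\zeta)^2$, we have, for small $\zeta$,
$$g(w)\,\psi'(\zeta)\bigg(\frac{\zeta}{\psi(\zeta)}\bigg)^{1+\theta}
=\frac{F(z,w)}{(1+\bar w\zeta)^{1-\theta}}
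=\sum_{k=0}^{+\infty}
\frac{F_k(w)\,(\rho\zeta)^k}{(1+\bar w\zeta)^{k+1-\theta}}.$$
By the binomial series, the coefficient of $\zeta^m$ is $\rho^mf_m(w)$, where
\begin{equation}
f_m=\sum_{k=0}^m\frac{(k+1-\theta)_{m-k}}{(m-k)!}\;y^{m-k}F_k,
\qquad y=-\frac{\bar w}{\rho}.
\label{eq-f}
\end{equation}
Therefore
\begin{equation}
\sum_{m=0}^{+\infty}\frac{\rho^{2m}\,|f_m(w)|^2}{m-\theta}\le0,\qquad w\in\D,
\label{eq-point}
\end{equation}
with equality everywhere if $\varphi$ is full. (For $\theta=1$, we have
$f_1=0$, and that term is left out.) The only negative term is
$-|g|^2/\theta$, so $\rho^m|f_m|\le C_m|g|$. As $|y|\le1/\rho$, induction in
(\ref{eq-f}) also gives
\begin{equation}
\rho^k\,|F_k|\le C_k'\,|g|,\qquad k=0,1,2,\ldots.
\label{eq-Fbound}
\end{equation}

\section{Nearly holomorphic functions in the disk}\label{sec-nearly}

Fix $\beta>0$. For $m=0,1,2,\ldots$, put
$$\langle u,v\rangle_{(m)}=\int_\D u\,\bar v\,\rho^{2m}\,\diff A_{\beta-1},
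\qquad
\calV_m=\bigg\{\sum_{j=0}^m y^jh_j:\ h_j\in\calH_{\beta+2(m-j)-1}\bigg\}.$$
The associated norm $\|\cdot\|_{(m)}$ is finite on $\calV_m$. We write $\Pop_m$
for the orthogonal projection, in this inner product, onto the holomorphic
subspace $\calH_{\beta+2m-1}$.
\medskip

\noindent{\bf Raising and lowering.}
We define $\Dop_m:\calV_m\to\calV_{m+1}$ and $\Lop:\calV_{m+1}\to\calV_m$ by
$$\Dop_mu=\rho^{-\beta-2m-1}\,\partial\big(\rho^{\beta+2m+1}u\big),\qquad
\Lop v=-\rho^2\,\bar\partial v.$$
From $\partial\rho=y\rho$, $\partial y=-y^2$, and $\bar\partial y=-\rho^{-2}$,
we get, for holomorphic $h$,
\begin{equation}
\Dop_m(y^jh)=y^jh'+(\beta+2m+1-j)\,y^{j+1}h,\qquad
\Lop(y^jh)=j\,y^{j-1}h.
\label{eq-DL}
\end{equation}
Thus $\Lop$ is differentiation with respect to $y$. Integration by parts shows
that
\begin{equation}
\langle\Dop_mu,v\rangle_{(m+1)}=\langle u,\Lop v\rangle_{(m)},\qquad
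u\in\calV_m,\ v\in\calV_{m+1}.
\label{eq-adj}
\end{equation}
Indeed, if the coefficients of $u$ and $v$ are polynomials, then
$\rho^{\beta+2m+1}u\bar v=O(\rho^\beta)$, so there is no boundary term. The
general case follows by density.
\medskip

\noindent{\bf The norm of a nearly holomorphic function.}
The next lemma replaces the analysis on the bidisk.

\begin{lemma}
$(a)$ If $0\le j\le n$ and $h\in\calH_{\beta+2(n-j)-1}$, then
$$\Pop_n(y^jh)=\frac{(-1)^j\,h^{(j)}}{(\beta+2n-j)_j}.$$
$(b)$ If $u\in\calV_m$, then
$$\|u\|^2_{(m)}=\sum_{n=0}^m
\frac{\|\Pop_n\Lop^{m-n}u\|^2_{(n)}}{(m-n)!\,(\beta+2n+1)_{m-n}}.$$
\label{lm-norm}
\end{lemma}

\begin{proof}
$(a)$ Since $\Lop$ annihilates holomorphic functions, (\ref{eq-adj}) gives
$\Pop_n\Dop_{n-1}=0$. Applied to $y^{j-1}h$, with $j\ge1$, this says that
$(\beta+2n-j)\,\Pop_n(y^jh)=-\Pop_n(y^{j-1}h')$. Iterate.

$(b)$ For $h\in\calH_{\beta+2n-1}$, put
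$\Dop^jh=\Dop_{n+j-1}\cdots\Dop_nh\in\calV_{n+j}$. By (\ref{eq-DL}), this is a
polynomial in $y$ of degree at most $j$, in which $y^j$ has the coefficient
$(\beta+2n+1)_j\,h$. This has two consequences. First, by removing the leading
term repeatedly, we may write
$$u=\sum_{n=0}^m\Dop^{m-n}h_n,\qquad h_n\in\calH_{\beta+2n-1}.$$
Second, $\Lop^j\Dop^jh=j!\,(\beta+2n+1)_j\,h$, and $\Lop^i\Dop^jh=0$ for $i>j$.
In view of (\ref{eq-adj}), the subspaces $\Dop^{m-n}\calH_{\beta+2n-1}$,
$0\le n\le m$, are therefore mutually orthogonal, and
$$\|u\|_{(m)}^2=\sum_{n=0}^m\lambda_n\|h_n\|^2_{(n)},\qquad
\lambda_n=(m-n)!\,(\beta+2n+1)_{m-n}.$$
For the same reason, each $h\in\calH_{\beta+2n-1}$ satisfies
$$\langle h,\Lop^{m-n}u\rangle_{(n)}=\langle\Dop^{m-n}h,u\rangle_{(m)}
=\lambda_n\langle h,h_n\rangle_{(n)}.$$
Hence $h_n=\lambda_n^{-1}\Pop_n\Lop^{m-n}u$, and $(b)$ follows.
\end{proof}

\section{The main inequality}

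\noindent{\bf Integration over the base point.}
With $F_k$ as in (\ref{eq-F}), we put, for $n=0,1,2,\ldots$,
\begin{align}
R_n&=\sum_{k=0}^n\frac{(-1)^{n-k}\,(k+1-\theta)_{n-k}}
{(n-k)!\,(\beta+n+k)_{n-k}}\;F_k^{(n-k)},
\label{eq-R}\\
c_n&=\frac{\Gamma(\beta+2\theta+1)\,\Gamma(\beta+2n)}
{(n-\theta)\,\Gamma(\beta+\theta+n)\,\Gamma(\beta+\theta+n+1)}.
\label{eq-c}
\end{align}
Note that $R_0=g$ and $c_0<0$. If $\theta=1$, then $R_1=0$, and the term $n=1$
is to be left out below.

\begin{thm}
Let $0<\theta\le1$, $\beta>0$, $\varphi\in\schlicht$, and
$g\in\calH_{\beta-1}$. Then
$$\sum_{n=1}^{+\infty}c_n\,\|R_n\|^2_{\beta+2n-1}\le K\,\|g\|^2_{\beta-1},
\qquad
K=-c_0=\frac{\Gamma(\beta+2\theta+1)\,\Gamma(\beta)}
{\theta\,\Gamma(\beta+\theta)\,\Gamma(\beta+\theta+1)}.$$
Equality holds if $\varphi$ is full.
\label{thm-main}
\end{thm}

\begin{proof}
By (\ref{eq-Fbound}), $f_m\in\calV_m$. Differentiating (\ref{eq-f}) with
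respect to $y$, we find that
$$\Lop f_m=(m-\theta)\,f_{m-1},$$
while Lemma \ref{lm-norm}$(a)$ gives $\Pop_nf_n=R_n$. So, by Lemma
\ref{lm-norm}$(b)$,
$$\|f_m\|^2_{(m)}=\sum_{n=0}^m
\frac{[(n+1-\theta)_{m-n}]^2}{(m-n)!\,(\beta+2n+1)_{m-n}}\,\|R_n\|^2_{(n)}.$$
We integrate (\ref{eq-point}) against $\diff A_{\beta-1}$ and insert this
formula. All terms but one are nonnegative, so we may collect those that contain
$\|R_n\|^2_{(n)}$. With $m=n+j$, their coefficients add up to
\begin{multline*}
\sum_{j=0}^{+\infty}\frac{[(n+1-\theta)_j]^2}{(n+j-\theta)\,j!\,(\beta+2n+1)_j}
=\frac1{n-\theta}\sum_{j=0}^{+\infty}
\frac{(n-\theta)_j\,(n+1-\theta)_j}{j!\,(\beta+2n+1)_j}\\
=\frac{\Gamma(\beta+2n+1)\,\Gamma(\beta+2\theta)}
{(n-\theta)\,\Gamma(\beta+\theta+n+1)\,\Gamma(\beta+\theta+n)}
=\frac{\beta+2n}{\beta+2\theta}\,c_n.
\end{multline*}
Here we used Gauss' formula \cite[\S1.3]{Bai},
$$\sum_{j=0}^{+\infty}\frac{(a)_j(b)_j}{j!\,(c)_j}
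=\frac{\Gamma(c)\,\Gamma(c-a-b)}{\Gamma(c-a)\,\Gamma(c-b)},\qquad
c>\max\{0,a+b\}.$$
(For $\theta=1$ and $n=0$, the sum reduces to its term $j=0$, and the result is
unchanged.) As $(\beta+2n)\|R_n\|^2_{(n)}=\beta\|R_n\|^2_{\beta+2n-1}$, we
obtain $\sum_{n\ge0}c_n\|R_n\|^2_{\beta+2n-1}\le0$. The only inequality used
was (\ref{eq-point}), which is an equality for full $\varphi$.
\end{proof}

\noindent{\bf Comparison with the original statement.}
It remains to check that this is the inequality of \cite{HS}; nothing later
depends on the check. The parameters used there are $\alpha=\beta+2\theta-1$ and
$N=n-1$. The function $\Phi_\theta$ of \cite{HS} is defined so that
$F(z,w)=g(w)\{1+(z-w)\Phi_\theta(z,w)\}$, and $\Phi_{k,\theta}$ is the
restriction of $\partial_z^k\Phi_\theta$ to the diagonal. Thus
$F_{k+1}=g\,\Phi_{k,\theta}/k!$, and (\ref{eq-R}) reads
\begin{multline*}
R_{N+1}=\frac{(-1)^{N+1}(1-\theta)_{N+1}}{(N+1)!\,(\alpha-2\theta+N+2)_{N+1}}
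\,g^{(N+1)}\\
+\sum_{k=0}^N\frac{(-1)^{N-k}\,(k+2-\theta)_{N-k}}
{k!\,(N-k)!\,(\alpha-2\theta+N+k+3)_{N-k}}\,
\partial^{N-k}\big[\Phi_{k,\theta}\,g\big].
\end{multline*}
The coefficients are the numbers $b_N$ and $a_{k,N}$ of \cite{HS}, and $c_{N+1}$
is the number $1/\sigma(\alpha,N-\theta)$. So the left hand sides agree term by
term. The right hand side in \cite{HS} is
$$\bigg[\frac{(\beta+2\theta)\,\Gamma(2\theta+1)}
{2\theta\beta\,[\Gamma(1+\theta)]^2}+\varkappa\bigg]\,\|g\|^2_{\beta-1}
+C_6\,\|g\|^2_{\beta+\theta-1},$$
with an unspecified constant $C_6$ and
$$\varkappa=\frac{(1-\theta)\Gamma(\beta+2\theta+1)\Gamma(\beta+1)}
{\Gamma(\beta+\theta+1)\Gamma(\beta+\theta+2)}
\sum_{N=0}^{+\infty}
\frac{(\beta+2N+2)(1-\theta)_N(2-\theta)_N[(\beta+1)_N]^2}
{(\beta+\theta+1)_N(\beta+\theta+2)_N[(N+1)!]^2}.$$

\begin{prop}
The constant in square brackets equals $K$. Hence the main inequality of
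\cite{HS} holds, with $C_6=0$.
\end{prop}

\begin{proof}
Dougall's formula \cite[\S4.4]{Bai} states that for $1+a-b-c-d>0$,
\begin{multline*}
\sum_{n=0}^{+\infty}\frac{a+2n}{a}\,
\frac{(a)_n(b)_n(c)_n(d)_n}{n!\,(1+a-b)_n(1+a-c)_n(1+a-d)_n}\\
=\frac{\Gamma(1+a-b)\Gamma(1+a-c)\Gamma(1+a-d)\Gamma(1+a-b-c-d)}
{\Gamma(1+a)\Gamma(1+a-b-c)\Gamma(1+a-b-d)\Gamma(1+a-c-d)}.
\end{multline*}
Let $S$ be this sum for $(a,b,c,d)=(\beta,-\theta,1-\theta,\beta)$. Putting
$n=N+1$ in the series for $\varkappa$, we see that $\varkappa=-K(S-1)$. On the
other hand,
$$KS=K\,\frac{\Gamma(\beta+\theta+1)\Gamma(\beta+\theta)\Gamma(2\theta)}
{\Gamma(\beta+1)\Gamma(\beta+2\theta)\Gamma(1+\theta)\Gamma(\theta)}
=\frac{(\beta+2\theta)\,\Gamma(2\theta+1)}
{2\theta\beta\,[\Gamma(1+\theta)]^2}.$$
The bracket is therefore $KS-K(S-1)=K$.
\end{proof}

\section{The spectrum near the origin}

\noindent{\bf Two preparations.}
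After division by $K$, Theorem \ref{thm-main} becomes
\begin{equation}
\sum_{n=1}^{+\infty}\omega_n\,\|R_n\|^2_{(n)}\le\|g\|^2_{\beta-1},\qquad
\omega_n=\frac{\theta\,(\beta+1)_{2n}}
{(n-\theta)\,(\beta+\theta)_n\,(\beta+\theta+1)_n}.
\label{eq-normalized}
\end{equation}
We also need Green's formula for the pair $|h|^2$ and $\rho^{\gamma+1}$, where
$\gamma>0$ and $h$ is holomorphic near $\overline\D$:
\begin{equation}
\int_\D|h'|^2\rho^{\gamma+1}\,\diff A
=(\gamma+1)\int_\D|h|^2\,\big(\gamma-(\gamma+1)\rho\big)\,
\rho^{\gamma-1}\,\diff A.
\label{eq-green}
\end{equation}

\noindent{\bf The estimate from two terms.}
As there is no remainder in (\ref{eq-normalized}), all the errors in the next
proof can be estimated pointwise.

\begin{thm}
Let $B>(\sqrt{15}-3)/2$. For all sufficiently small $\tau\in\C\setminus\{0\}$,
and $\beta=B|\tau|^2$, the norm $\|(\varphi')^{\tau/2}\|_{\beta-1}$ is bounded
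uniformly in $\varphi\in\schlicht$. In particular, {\rm(\ref{eq-origin})} holds.
\label{thm-origin}
\end{thm}

\begin{proof}
By dilation and Fatou's lemma, we may assume that $\varphi$ is univalent near
$\overline\D$. Take $\theta=|\tau|$ and $g=(\varphi')^{\tau/2}$, and write
$p=\varphi''/\varphi'$, so that $g'=\frac12\tau pg$. Implied constants will
depend only on $B$. By (\ref{eq-koebe}) and Cauchy's estimate, $\rho p$ and
$\rho^2p'$ are $O(1)$. Hence $\rho g'$ and $\rho^2g''$ are $O(|\tau g|)$.

Expanding (\ref{eq-F}) to second order, we get
$$F_1=\frac{1-\theta}2\,pg,\qquad
F_2=(2-\theta)\Big(\frac{p'}6+\frac{1-3\theta}{24}\,p^2\Big)g,$$
while (\ref{eq-R}) says that
$$R_1=F_1-\frac{1-\theta}{\beta+1}\,g',\qquad
R_2=F_2-\frac{2-\theta}{\beta+3}\,F_1'
+\frac{(1-\theta)(2-\theta)}{2(\beta+2)(\beta+3)}\,g''.$$
The terms with $p'$ in $R_2$ cancel to leading order, and so
$$\rho R_1=\Big(\frac{\rho p}2+O(|\tau|)\Big)g,\qquad
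\rho^2R_2=\Big(\frac{\rho^2p^2}{12}+O(|\tau|)\Big)g.$$
Moreover, $\beta/\theta=B|\tau|$, so $\omega_1=2+O(|\tau|)$ and
$\omega_2=6+O(|\tau|)$. Introduce the probability measure
$\diff\mu=|g|^2\,\diff A_{\beta-1}/\|g\|^2_{\beta-1}$, and put
$$X=\rho^2|p|^2,\qquad s=\int_\D X\,\diff\mu.$$
The Cauchy--Schwarz inequality and the first two terms of
(\ref{eq-normalized}) give
\begin{equation}
\frac s2+\frac{s^2}{24}\le\int_\D\Big(\frac X2+\frac{X^2}{24}\Big)\diff\mu
\le1+O(|\tau|).
\label{eq-quadratic}
\end{equation}
Thus $s\le2(\sqrt{15}-3)+O(|\tau|)$. For small $\tau$, we then have
$s\le4B(1-\varepsilon)$, where $\varepsilon>0$ depends only on $B$.

Next, (\ref{eq-green}) with $h=g$ and $\gamma=\beta$ reads
\begin{equation}
\frac{|\tau|^2}4\,s=\beta(\beta+1)
\bigg(1-\frac{\|g\|^2_\beta}{\|g\|^2_{\beta-1}}\bigg).
\label{eq-ratio}
\end{equation}
The last factor is therefore at most $s/(4B)\le1-\varepsilon$, which means that
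$\|g\|^2_{\beta-1}\le\varepsilon^{-1}\|g\|^2_\beta$. Finally, integration of
(\ref{eq-koebe}) gives $|g(w)|^2\le(2/(1-|w|))^{3|\tau|}$, so
$\|g\|_\beta=O(1)$ for $|\tau|\le\frac16$.
\end{proof}

\section{Using one more term}\label{sec-more}

The bound $0.38$ of \cite{HS2} follows from the same computation. We keep the
notation of the last proof. The quotient $F_3/g$ is a linear combination of
$p''$, $pp'$, and $p^3$, with coefficients polynomial in $\theta$, and it equals
$(p''+pp')/8$ at $\theta=0$. Since also $\rho^3p''=O(1)$, we have, up to errors
$O(|\tau g|\,\rho^{-3})$,
$$R_3\approx F_3-\frac35\,F_2'+\frac3{20}\,F_1''\approx\frac{pp'g}{40}
\approx\frac{(p^2g)'}{80}.$$
By (\ref{eq-ratio}), $\|g\|_\beta\le\|g\|_{\beta-1}$, that is,
$\int\rho\,\diff\mu\le\beta/(\beta+1)$. So (\ref{eq-green}), with $h=p^2g$ and
$\gamma=\beta+4$, gives
$$\frac{\|(p^2g)'\|^2_{(3)}}{\|g\|^2_{\beta-1}}
=20\int_\D X^2\,\diff\mu+O(\beta).$$
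As $\omega_3=20+O(|\tau|)$, the third term of (\ref{eq-normalized}) adds
$X^2/16$ to the integrand in (\ref{eq-quadratic}). We obtain
$s/2+5s^2/48\le1+O(|\tau|)$, and the rest of the proof yields
$$\limsup_{\C\ni\tau\to0}\frac{{\mathrm B}_\schlicht(\tau)}{|\tau|^2}
\le\frac{2\sqrt6-3}5=0.3797\ldots.$$

\end{document}
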